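\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\def\<{\langle}
\def\>{\rangle}
\def\n{\nabla}
\def\d{\partial}
\def\a{\alpha}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent{\it Proof: }}
\def\qed{\unskip\nobreak\hskip5pt\hbox{\vrule width4pt height6pt depth1.5pt}\medskip}

\begin{document}

\title{Holonomicity of submanifolds with flat\\ normal bundle is intrinsic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
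We show that a proper submanifold with flat normal bundle of a space form
admits local principal coordinates if and only if a three-form built from
the Ricci tensor of the induced metric vanishes. In dimension at least four
the property depends only on the conformal class of that metric, whereas in
dimension three it does not. The known theorems on conformally flat and on
Einstein submanifolds are special cases, and they extend to metrics with
harmonic Weyl tensor and to gradient Ricci solitons. For real analytic
submanifolds, properness can be dropped at the cost of a set of codimension
two.
\end{abstract}

A classical problem in submanifold theory is to decide when the lines of
curvature are the coordinate curves of a chart. An isometric immersion
$f\colon M^n\to\Q_c^N$ into a space form of curvature $c$ is called
\emph{locally holonomic} if every point has a neighborhood with
\emph{principal coordinates}, that is, orthogonal coordinates in which the
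second fundamental form $\a$ is diagonal. Such coordinates turn the
Gauss--Codazzi equations into a first order system, and they are the setting
for the Ribaucour transformation of \cite{dt}. By the Ricci equation, they
can only exist if the normal bundle is flat. For $n\geq 3$ this condition is
not sufficient, not even for hypersurfaces with simple principal curvatures.

If $f$ has flat normal bundle, then each tangent space splits orthogonally
as $T_xM=E_1\oplus\cdots\oplus E_s$ in such a way that
\be\label{split}
\a(X,Y)=\sum_{a=1}^s\<X^a,Y^a\>\zeta_a,
\ee
where $X^a$ is the component of $X$ in $E_a$ and the normal vectors
$\zeta_1,\dots,\zeta_s$ are pairwise distinct. These vectors are the
\emph{principal normals} at $x$, and $\dim E_a$ is the \emph{multiplicity}
of $\zeta_a$. The immersion is \emph{proper} if $s$ is constant, in which
case the $E_a$ and $\zeta_a$ are locally smooth by a result of Reckziegel
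\cite{re}. We will need less. We say that $f$ is \emph{almost proper} if each
point has a neighborhood $U$ on which \eqref{split} holds for a smooth
orthogonal splitting of $TU$ and smooth normal fields $\zeta_a$ that are
pairwise distinct on a dense subset of $U$. For instance, the cylinder over a
plane curve with an isolated inflection point is almost proper but not proper.

Several curvature conditions on $M^n$ are known to force holonomicity. The
case of constant sectional curvature goes back to Cartan \cite{ca} and Moore
\cite{mo}; see also \cite{dt}. Conformally flat hypersurfaces of $\R^4$ with
three distinct principal curvatures are holonomic by work of Cartan \cite{ca0}
and Hertrich-Jeromin \cite{hj}. Conformally flat submanifolds of higher
codimension were studied by means of integrable systems in \cite{bc} and
\cite{nt}.

The most general results we know of are due to Dajczer, Onti and Vlachos.
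They proved that a proper isometric immersion with flat normal bundle is
locally holonomic if $M^n$ is Einstein \cite{dov1}, and also if $M^n$ is
conformally flat and $n\geq 4$ \cite{dov2}. In the second case they showed
that at most one principal normal has multiplicity larger than one. Recently
Antas \cite{an} obtained the corresponding integrability for submanifolds
whose M\"obius metric is Einstein, assuming that the M\"obius form vanishes.

All these conditions are only sufficient. To give one that is also necessary,
let $\tau$ be the scalar curvature of $M^n$, $n\geq 3$, and let
$$
L=\frac{1}{n-2}\Big(\Ric-\frac{\tau}{2(n-1)}\<\,,\,\>\Big),\quad
C(X,Y,Z)=(n-2)\big((\n_XL)(Y,Z)-(\n_YL)(X,Z)\big)
$$
be its Schouten and Cotton tensors. Regarding $\Ric$ as an endomorphism of
$TM$, we define a three-form on $M^n$ by
$$
\Theta(X,Y,Z)=C(X,Y,\Ric Z)+C(Y,Z,\Ric X)+C(Z,X,\Ric Y).
$$

Our main result is the following.

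\begin{theorem}\label{main}
Let $f\colon M^n\to\Q_c^N$, $n\geq 3$, be an almost proper isometric
immersion with flat normal bundle. Then $f$ is locally holonomic if and only
if $\Theta=0$.
\end{theorem}

Hence, among the almost proper isometric immersions with flat normal bundle
of a given Riemannian manifold into space forms, either all are locally
holonomic or none is, whatever the codimensions.

Up to sign, $\Theta$ is the cyclic sum of the Nijenhuis torsion of $\Ric$.
Thus $\Theta=0$ is the first of the three classical conditions of Nijenhuis
\cite{ni} for the eigendirections of a symmetric tensor with simple
eigenvalues to be normal to hypersurfaces; see also \cite{sc}. In Theorem
\ref{main} this one condition suffices, and nothing is assumed about the
eigenvalues of $\Ric$, which need not determine the principal directions.
\vspace{1ex}

For $n\geq 4$ the criterion can be expressed in terms of the Weyl tensor $W$.
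An orthogonal basis $e_1,\dots,e_n$ \emph{diagonalizes} $W$ if
$W(e_i,e_j)e_k=0$ whenever $i,j,k$ are pairwise distinct. Following Mantica
and Molinari \cite{mm}, a self-adjoint endomorphism $B$ of $T_xM$ is called
\emph{Weyl compatible} if
\be\label{compat}
W(X,Y)BZ+W(Y,Z)BX+W(Z,X)BY=0
\ee
for all $X,Y,Z\in T_xM$. By a \emph{Weyl block} at $x$ we mean a minimal
nonzero subspace of $T_xM$ that is invariant under all Weyl compatible
endomorphisms. These notions depend only on the conformal class of the metric.

\begin{theorem}\label{conf}
Let $f\colon M^n\to\Q_c^N$, $n\geq 4$, be an almost proper isometric
immersion with flat normal bundle. Then $f$ is locally holonomic if and only
if $M^n$ has, around each point, orthogonal coordinates that diagonalize $W$.
In particular, holonomicity depends only on the conformal class of the
induced metric.

Moreover, whether or not $f$ is holonomic, the number of principal normals of
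multiplicity larger than one at a point is at most the number of Weyl blocks
of dimension larger than one at that point.
\end{theorem}

If $W=0$, then any orthogonal coordinates diagonalize $W$ and the whole
tangent space is the only Weyl block. This case is the main theorem of
\cite{dov2}. Example \ref{spheres} shows that the bound in Theorem \ref{conf}
is attained, and Example \ref{three} shows that conformal invariance is false
for $n=3$.
\vspace{1ex}

The criterion is easily checked for several familiar classes of metrics.

\begin{theorem}\label{classes}
Let $f\colon M^n\to\Q_c^N$, $n\geq 3$, be an isometric immersion with flat
normal bundle. Assume that one of the following holds:
\begin{itemize}
\item[(i)] The metric is locally conformal to a metric with vanishing Cotton
tensor.
\item[(ii)] There are $u,\lambda\in C^\infty(M)$ and $\mu\in\R$ such that
$$
\Ric+\hess u-\mu\,du\otimes du=\lambda\<\,,\,\>.
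$$
\end{itemize}
Then $\Theta=0$. Thus $f$ is locally holonomic if it is almost proper.
\end{theorem}

For $n\geq 4$ the Cotton tensor vanishes exactly when $W$ is harmonic, and
for $n=3$ exactly when the metric is conformally flat. Hence part $(i)$
contains the holonomicity statements of both \cite{dov1} and \cite{dov2},
extends the latter to $n=3$, and makes the assumption on the M\"obius form in
\cite{an} unnecessary for holonomicity. Part $(ii)$ covers gradient Ricci
solitons and quasi-Einstein metrics. Theorem \ref{conf} and part $(i)$ remain
true in any conformally flat ambient space; see Section \ref{prel}.
\vspace{1ex}

Any immersion with flat normal bundle is proper on the components of an open
dense subset, but the complement may contain hypersurfaces. In the analytic
case these are not an obstruction.

\begin{theorem}\label{analytic}
Let $f\colon M^n\to\Q_c^N$, $n\geq 3$, be a real analytic isometric immersion
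with flat normal bundle. If $\Theta=0$, then $f$ is locally holonomic outside
a closed set contained in a countable union of submanifolds of codimension
two.
\end{theorem}

By Example \ref{umbilic}, codimension two is optimal in every dimension, even
for conformally flat metrics. In particular, the assumption of almost
properness cannot be omitted from the previous results.

\section{Preliminaries}\label{prel}

In this section we fix the notation and collect some standard facts.
\vspace{1ex}

We use the convention $R(X,Y)=[\n_X,\n_Y]-\n_{[X,Y]}$. The Weyl tensor is
$$
W(X,Y)Z=R(X,Y)Z-L(Y,Z)X+L(X,Z)Y-\<Y,Z\>LX+\<X,Z\>LY,
$$
and we write $W(X,Y,Z,V)=\<W(X,Y)Z,V\>$. It vanishes if $n=3$. The second
Bianchi identity gives
\be\label{div}
(n-2)\sum_{l=1}^n(\n_{e_l}W)(X,Y,Z,e_l)=(n-3)C(X,Y,Z)
\ee
for any orthonormal basis $e_1,\dots,e_n$. For the metric
$e^{2\omega}\<\,,\,\>$, the $(1,3)$-tensor $W$ is unchanged, whereas
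\begin{align}
\widetilde{\Ric}&=\Ric-(n-2)(\hess\omega-d\omega\otimes d\omega)
+\phi\<\,,\,\>,\label{confric}\\
\tilde C(X,Y,Z)&=C(X,Y,Z)+(n-2)W(X,Y,Z,\grad\omega),\label{confcot}
\end{align}
where $\phi$ is a function; cf.\ \cite{be}.

If $Y_1,\dots,Y_n$ are the normalized coordinate vector fields of an
orthogonal coordinate system, then the Koszul formula yields
\be\label{lame}
\n_{Y_i}Y_j\in\mbox{span}\{Y_i\},\;\;i\neq j.
\ee

Let $f\colon M^n\to\Q_c^N$ have flat normal bundle. An orthonormal tangent
basis $X_1,\dots,X_n$, or a smooth local frame of such bases, is called
\emph{principal} if
$$
\a(X_i,X_j)=\delta_{ij}\eta_i.
$$
Thus $\eta_1,\dots,\eta_n$ are the principal normals repeated according to
multiplicity. By the Gauss equation, the sectional curvature of the plane
spanned by $X_i$ and $X_j$ is $c+\<\eta_i,\eta_j\>$, and
\be\label{rho}
\Ric X_i=\rho_iX_i,\quad\rho_i=(n-1)c+\<nH,\eta_i\>-\|\eta_i\|^2,
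\ee
where $H$ is the mean curvature vector. Moreover, for pairwise distinct
$i,j,k$ we have
\be\label{pure}
R(X_i,X_j)X_k=0=W(X_i,X_j)X_k,
\ee
and the definition of $\Theta$ gives
\be\label{thetaijk}
\Theta(X_i,X_j,X_k)=\rho_kC(X_i,X_j,X_k)+\rho_iC(X_j,X_k,X_i)
+\rho_jC(X_k,X_i,X_j).
\ee

Finally, multiplying the ambient metric by $e^{2\omega}$ preserves the normal
curvature tensor and replaces $\a$ by $\a-\<\,,\,\>(\grad\omega)^\perp$.
Hence it preserves the subspaces $E_a$, almost properness and principal
coordinates. Since the intrinsic conditions in Theorem \ref{conf} and in
part $(i)$ of Theorem \ref{classes} are conformally invariant, the conclusions
on holonomicity and on multiplicities pass from $\R^N$ to any conformally flat
ambient space.

\section{Proof of Theorem \ref{main}}

The proof is based on two lemmas. The first is a known criterion for
holonomicity (cf.\ \cite{dov1} and \cite{dt2}), which we prove because $f$ need
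not be proper. The second shows that $\Theta$ detects the obstruction.
\vspace{1ex}

Given a principal frame, set $\Gamma_{ij}^k=\<\n_{X_i}X_j,X_k\>$. For pairwise
distinct $i,j,k$ let
$$
T_{ijk}=(\n^\perp_{X_i}\a)(X_j,X_k).
$$
By the Codazzi equation this normal vector is symmetric in its indices. Since
$\a(X_j,X_k)=0$, we obtain
\be\label{codazzi}
T_{ijk}=\Gamma_{ij}^k(\eta_j-\eta_k)=\Gamma_{jk}^i(\eta_k-\eta_i)
=\Gamma_{ki}^j(\eta_i-\eta_j).
\ee

\begin{lemma}\label{crit}
Let $f\colon M^n\to\Q_c^N$, $n\geq 3$, be an almost proper isometric
immersion with flat normal bundle. If all the $T_{ijk}$ vanish for every
principal frame, then $f$ is locally holonomic.
\end{lemma}

\proof Let $U$ and $E_1,\dots,E_s$ be as in the definition of almost
properness, and take any local orthonormal frame each of whose fields lies in
one of the $E_a$. Such a frame is principal. If $i,j,k$ are pairwise distinct
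and $X_j$, $X_k$ lie in different summands, then \eqref{codazzi} gives
$\Gamma_{ij}^k=0$ on a dense set, and hence everywhere.

Choosing $X_k\in E_a$ and $X_i,X_j\in E_a^\perp$, we obtain
$\<[X_i,X_j],X_k\>=0$. Thus each $E_a^\perp$ is integrable. Locally there are
submersions $\pi_a$ with $\ker\pi_{a*}=E_a^\perp$. After shrinking $U$, the map
$(\pi_1,\dots,\pi_s)$ identifies $U$ with a product of balls
$U_1\times\cdots\times U_s$ such that $E_a$ is tangent to the $a$-th factor.

Choosing instead $X_i,X_j\in E_a$ and $X_k\in E_a^\perp$, we obtain
$\<\n_XY,Z\>=0$ for any orthonormal sections $X,Y$ of $E_a$ and any
$Z\in E_a^\perp$. Hence the leaves of $E_a$ are umbilical in $M^n$, that is,
there is a section $\delta_a$ of $E_a^\perp$ with
$$
\<\n_XY,Z\>=\<X,Y\>\<\delta_a,Z\>,\;\;X,Y\in E_a,\;Z\in E_a^\perp.
$$
Therefore, if $\d_p,\d_q$ are coordinate vector fields of $U_a$ and $\d_r$ is
one of another factor, then
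\be\label{ode}
\d_r\<\d_p,\d_q\>=-2\<\delta_a,\d_r\>\<\d_p,\d_q\>.
\ee

By \eqref{split}, the restriction of $f$ to a leaf of $E_a$ is umbilical. Thus
the leaf is either a curve or has constant sectional curvature, and in both
cases it has local orthogonal coordinates. Choose such coordinates on the leaf
through a given point and regard them as coordinates on $U_a$. By \eqref{ode}
they are orthogonal on all the leaves of $E_a$. Doing this for each $a$
produces orthogonal coordinates around the point, and these are principal by
\eqref{split}.\qed

The observation in part $(i)$ below is the starting point of \cite{dov1} and
\cite{dov2}, where the curvature assumptions are used to show that no three
distinct principal normals are collinear. Here collinear principal normals
are allowed.

\begin{lemma}\label{key}
Let $f\colon M^n\to\Q_c^N$, $n\geq 3$, be an isometric immersion with flat
normal bundle. For any principal frame and pairwise distinct $i,j,k$, the
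following facts hold:
\begin{itemize}
\item[(i)] Wherever $T_{ijk}\neq 0$, the differences $\eta_i-\eta_j$,
$\eta_j-\eta_k$ and $\eta_k-\eta_i$ are nonzero multiples of $T_{ijk}$.
\item[(ii)] $C(X_i,X_j,X_k)=\<\eta_i-\eta_j,T_{ijk}\>$.
\item[(iii)] $|\Theta(X_i,X_j,X_k)|=\|\eta_i-\eta_j\|\,\|\eta_j-\eta_k\|\,
\|\eta_k-\eta_i\|\,\|T_{ijk}\|$.
\end{itemize}
\end{lemma}

\proof Part $(i)$ is immediate from \eqref{codazzi}. Write $T=T_{ijk}$. From
\eqref{rho} we have
$$
\rho_j-\rho_k=\<nH-\eta_j-\eta_k,\eta_j-\eta_k\>,
$$
and then \eqref{codazzi} gives
$$
(\n_{X_i}\Ric)(X_j,X_k)=\Gamma_{ij}^k(\rho_j-\rho_k)=\<nH-\eta_j-\eta_k,T\>.
$$
Subtract the same equation with $i$ and $j$ interchanged. Since the three
vectors are orthogonal, the scalar curvature does not contribute to
$C(X_i,X_j,X_k)$, and part $(ii)$ follows.

At a point where $T=0$, both sides of $(iii)$ vanish by $(ii)$ and
\eqref{thetaijk}. At a point where $T\neq 0$, set $\xi=T/\|T\|$. By part $(i)$
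there is a vector $\zeta\perp\xi$ such that
$$
\eta_l=\zeta+\lambda_l\xi,\;\;l\in\{i,j,k\}.
$$
Hence \eqref{rho} takes the form
$$
\rho_l=p+q\lambda_l-\lambda_l^2,\;\;l\in\{i,j,k\},
$$
where $p$ and $q$ do not depend on $l$. The cyclic sums over $i,j,k$ of
$\lambda_i-\lambda_j$ and of $\lambda_k(\lambda_i-\lambda_j)$ are both zero.
It now follows from \eqref{thetaijk} and part $(ii)$ that
\begin{align*}
\Theta(X_i,X_j,X_k)
&=-\|T\|\big(\lambda_k^2(\lambda_i-\lambda_j)+\lambda_i^2(\lambda_j-\lambda_k)
+\lambda_j^2(\lambda_k-\lambda_i)\big)\\
&=\|T\|(\lambda_i-\lambda_j)(\lambda_j-\lambda_k)(\lambda_k-\lambda_i),
\end{align*}
and this is $(iii)$.\qed

\noindent\emph{Proof of Theorem \ref{main}:} If $f$ has principal coordinates,
then their normalized coordinate vector fields form a principal frame. By
\eqref{lame} and \eqref{codazzi}, all the $T_{ijk}$ vanish in this frame. Since
$\Theta$ is alternating, part $(iii)$ of Lemma \ref{key} gives $\Theta=0$. This
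implication does not use almost properness.

Conversely, assume that $\Theta=0$. If $T_{ijk}\neq 0$ at some point for some
principal frame, then parts $(i)$ and $(iii)$ of Lemma \ref{key} give
$\Theta(X_i,X_j,X_k)\neq 0$, a contradiction. Hence $f$ is locally holonomic by
Lemma \ref{crit}.\qed

\section{Proof of Theorem \ref{conf}}

The difficulty is that coordinates that diagonalize $W$ need not be principal.
We first determine how two bases that diagonalize $W$ are related. The
computation is of the kind used by Derdzi\'nski and Shen \cite{ds} for Codazzi
tensors; see also \cite{mm}.

\begin{lemma}\label{blocks}
Let $e_1,\dots,e_n$ be an orthonormal basis of $T_xM$ that diagonalizes $W$,
and set $w_{ij}=W(e_i,e_j,e_j,e_i)$. Write $i\sim j$ if $w_{il}=w_{jl}$ for all
$l\notin\{i,j\}$. Then $\sim$ is an equivalence relation, and the Weyl blocks
at $x$ are the subspaces spanned by its equivalence classes.
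\end{lemma}

\proof To check transitivity, let $i\sim j$ and $j\sim k$ with $i,j,k$ pairwise
distinct. Then $w_{il}=w_{jl}=w_{kl}$ for $l\notin\{i,j,k\}$, and also
$w_{ij}=w_{ik}=w_{jk}$. Thus $i\sim k$. Let $V_1,\dots,V_r$ be the subspaces
spanned by the classes.

The symmetries of $W$ give $W(e_i,e_j)e_j=w_{ij}e_i$. Let $B$ be self-adjoint
with matrix $(b_{ij})$. The left-hand side of \eqref{compat} is alternating,
and its value at $e_i,e_j,e_k$ for pairwise distinct indices is
$$
b_{jk}(w_{ij}-w_{ik})e_i+b_{ki}(w_{jk}-w_{ji})e_j+b_{ij}(w_{ki}-w_{kj})e_k.
$$
Hence $B$ is Weyl compatible if and only if $b_{jk}=0$ whenever $j\not\sim k$,
that is, if and only if $B$ preserves each $V_m$.

In particular, the orthogonal projections onto the $V_m$ are Weyl compatible.
Thus any invariant subspace is the sum of its intersections with the $V_m$.
Since no nonzero proper subspace of $V_m$ is invariant under all self-adjoint
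endomorphisms of $V_m$, the minimal invariant subspaces are
$V_1,\dots,V_r$.\qed

By \eqref{pure}, Lemma \ref{blocks} applies to any principal basis.

\begin{lemma}\label{position}
Let $f\colon M^n\to\Q_c^N$, $n\geq 4$, be an isometric immersion with flat
normal bundle, and let $X_1,\dots,X_n$ be a principal basis at $x\in M^n$.
\begin{itemize}
\item[(i)] If $\eta_i,\eta_j,\eta_k$ are pairwise distinct and collinear, then
$X_i,X_j,X_k$ do not all lie in the same Weyl block.
\item[(ii)] Each $E_a$ is contained in a Weyl block, and each Weyl block
contains at most one $E_a$ of dimension larger than one.
\end{itemize}
\end{lemma}

\proof For $i\neq j$ we have
\be\label{wij}
w_{ij}=c+\<\eta_i,\eta_j\>-L(X_i,X_i)-L(X_j,X_j).
\ee
Thus, for pairwise distinct $i,j,k,l$,
$$
w_{ik}-w_{jk}-w_{il}+w_{jl}=\<\eta_i-\eta_j,\eta_k-\eta_l\>,
$$
and therefore
\be\label{orth}
\<\eta_i-\eta_j,\eta_k-\eta_l\>=0\;\;\mbox{if}\;\;i\sim j.
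\ee

In the situation of part $(i)$, let $\xi$ be a unit vector in the direction of
the line through $\eta_i,\eta_j,\eta_k$. Since $n\geq 4$, there is a fourth
index $l$. If $i\sim j$ and $i\sim k$, then \eqref{orth} gives
$$
\<\xi,\eta_k\>=\<\xi,\eta_l\>=\<\xi,\eta_j\>.
$$
Hence $\eta_j=\eta_k$, a contradiction.

If $\eta_i=\eta_j$, then $L(X_i,X_i)=L(X_j,X_j)$ by \eqref{rho}, and so
$i\sim j$ by \eqref{wij}. Thus each $E_a$ lies in a block. Suppose that $E_a$
and $E_b$, $a\neq b$, lie in the same block and that both have dimension larger
than one. Take pairwise distinct indices with $X_i,X_k\in E_a$ and
$X_j,X_l\in E_b$. Then \eqref{orth} reads $\|\zeta_a-\zeta_b\|^2=0$, which is
impossible.\qed

\begin{lemma}\label{cotton}
Let $Y_1,\dots,Y_n$, $n\geq 4$, be the normalized coordinate vector fields of
an orthogonal coordinate system that diagonalizes $W$. Then
$C(Y_i,Y_j,Y_k)=0$ for pairwise distinct $i,j,k$.
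\end{lemma}

\proof We have $W(Y_p,Y_q,Y_r,Y_m)=0$ unless $\{p,q\}=\{r,m\}$. In particular
$W(Y_i,Y_j)Y_k$ vanishes identically, and hence
\begin{align*}
-(\n_{Y_l}W)(Y_i,Y_j,Y_k,Y_l)
={}&W(\n_{Y_l}Y_i,Y_j,Y_k,Y_l)+W(Y_i,\n_{Y_l}Y_j,Y_k,Y_l)\\
&+W(Y_i,Y_j,\n_{Y_l}Y_k,Y_l).
\end{align*}
The first term on the right can be nonzero only if $l=j$, the second only if
$l=i$, and the third only if $l\in\{i,j\}$. In each of these cases the
covariant derivative that appears is a multiple of $Y_l$ by \eqref{lame}, and
the term vanishes by skew-symmetry. The result follows from \eqref{div}.\qed

\noindent\emph{Proof of Theorem \ref{conf}:} Principal coordinates diagonalize
$W$ by \eqref{pure}.

For the converse, we verify the hypothesis of Lemma \ref{crit}. Suppose that
$T_{ijk}(x)\neq 0$ for some principal frame. By part $(i)$ of Lemma \ref{key},
the vectors $\eta_i,\eta_j,\eta_k$ are pairwise distinct and collinear at $x$.
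By Lemma \ref{blocks} and part $(i)$ of Lemma \ref{position}, after permuting
$i,j,k$ there is a Weyl block $\B\subset T_xM$ such that
$$
X_k\in\B\;\;\mbox{and}\;\;X_i,X_j\in\B^\perp.
$$
Let $Y_1,\dots,Y_n$ be as in Lemma \ref{cotton}, defined around $x$. By Lemma
\ref{blocks} applied to this second basis, $\B$ is spanned by some of the
$Y_p(x)$ and $\B^\perp$ by the others. Therefore $C(X_i,X_j,X_k)$ is a linear
combination of terms $C(Y_p,Y_q,Y_r)$ with $r\notin\{p,q\}$. These vanish by
skew-symmetry if $p=q$ and by Lemma \ref{cotton} otherwise. On the other hand,
parts $(i)$ and $(ii)$ of Lemma \ref{key} give
$$
C(X_i,X_j,X_k)=\<\eta_i-\eta_j,T_{ijk}\>\neq 0
$$
at $x$. This contradiction shows that $f$ is locally holonomic.

The last assertion follows from part $(ii)$ of Lemma \ref{position}.\qed

\begin{example}\label{spheres}{\em
The standard product of round spheres
$\Sf^{m_1}\times\cdots\times\Sf^{m_r}\subset\R^{n+r}$, where all $m_a\geq 2$ and
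$n=m_1+\cdots+m_r\geq 4$, has flat normal bundle and $r$ principal normals, of
multiplicities $m_1,\dots,m_r$. By part $(ii)$ of Lemma \ref{position}, the Weyl
blocks are the tangent spaces to the factors. Thus the bound in Theorem
\ref{conf} is attained for every $r$, by a metric with parallel Ricci tensor.
}\end{example}

The remaining examples use the following multi-rotational submanifolds. Let
$a_1,\dots,a_r$ be positive functions of $t$ and let $\kappa>0$ be a constant
with $\sum_j(a_j')^2<\kappa^2$. Define an immersion into $\R\times\Cx^r$ by
\be\label{rot}
h(t,x_1,\dots,x_r)=\big(\gamma(t),\kappa^{-1}a_1(t)e^{\sqrt{-1}\kappa x_1},
\dots,\kappa^{-1}a_r(t)e^{\sqrt{-1}\kappa x_r}\big),
\ee
where $(\gamma')^2=1-\kappa^{-2}\sum_j(a_j')^2$. The induced metric is
$dt^2+\sum_ja_j^2dx_j^2$. The coordinates are principal, since
$h_{tx_j}=(a_j'/a_j)h_{x_j}$ and $h_{x_ix_j}=0$ for $i\neq j$.

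\begin{example}\label{three}{\em
We construct two immersions of $\R^3$ with flat normal bundle and conformal
induced metrics, one holonomic and the other not holonomic on any open subset.
Let $f\colon\R^3\to\Cx^2=\R^4$ be the hypersurface
$$
f(t,x,y)=e^{x-2y}\big(\cos t\;e^{\sqrt{-1}(x+2y)},\;
\sin t\;e^{\sqrt{-1}(2x+y)}\big).
$$
Its induced metric is $g=e^{2(x-2y)}g_0$, where
\begin{align*}
g_0&=dt^2+\cos^2t\,(dx+2dy)^2+\sin^2t\,(2dx+dy)^2+(dx-2dy)^2\\
&=dt^2+a^2dx^2+b^2dy^2,\qquad a^2=2+3\sin^2t,\quad b^2=5+3\cos^2t.
\end{align*}
The metric $g_0$ is induced by a holonomic immersion $h\colon\R^3\to\R^5$ of
the form \eqref{rot}, with $\kappa=2$.

To compute $\Theta$ for $g$, write $g=e^{2\omega}(g_\Sigma+dy^2)$ with
$$
\omega=x-2y+\log b\;\;\mbox{and}\;\;g_\Sigma=b^{-2}(dt^2+a^2dx^2).
$$
The Gauss curvature of $g_\Sigma$ is
$$
K(t)=-b^2(\psi''+(\psi')^2)-bb'\psi',\;\;\mbox{where}\;\;\psi=\log(a/b).
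$$
Since $\psi$ has a nondegenerate minimum at $0$ and a nondegenerate maximum at
$\pi/2$, we have $K(0)<0<K(\pi/2)$. By analyticity, $K'\neq 0$ on a dense set.

The Schouten tensor of $g_\Sigma+dy^2$ is $\frac12K(g_\Sigma-dy^2)$, and the
tensor $g_\Sigma-dy^2$ is parallel. By \eqref{confcot}, the metric $g$ has the
same Cotton tensor as $g_\Sigma+dy^2$. Let $e_1,e_2,e_3$ be the $g$-unit vectors
in the directions of $\d_t,\d_x,\d_y$. Up to skew-symmetry, the only components
of $C$ that can be nonzero are
$$
C(e_1,e_2,e_2)=-C(e_1,e_3,e_3)=\sigma,
$$
where $\sigma$ is a positive multiple of $K'$. Hence
$$
\Theta(e_1,e_2,e_3)=2\sigma\Ric(e_2,e_3).
$$
From \eqref{confric} we obtain $\Ric(\d_x,\d_y)=\omega_x\omega_y=-2$. Thus
$\Theta\neq 0$ on a dense set, and by the first part of the proof of Theorem
\ref{main} no open subset carries principal coordinates for $f$. Restricting to
an open subset where both $f$ and $h$ are proper, we see that the conformal
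invariance in Theorem \ref{conf} fails for $n=3$.
}\end{example}

\begin{remark}{\em
Regarded as a hypersurface of the conformally flat manifold
$\Sf^3\times\R\cong\R^4\smallsetminus\{0\}$, the map $f$ in Example \ref{three}
induces the metric $g_0$, for which $\Theta=0$. Hence Theorem \ref{main}, unlike
Theorem \ref{conf}, does not extend to arbitrary conformally flat ambient
spaces.
}\end{remark}

\section{Proof of Theorem \ref{classes}}

Let $X_1,\dots,X_n$ be a principal basis at a point, and let $i,j,k$ be
pairwise distinct. By \eqref{thetaijk} and Theorem \ref{main}, it suffices to
show that $C(X_i,X_j,X_k)=0$.
\vspace{1ex}

\noindent\emph{Proof of Theorem \ref{classes}:} In case $(i)$, it follows from
\eqref{confcot} and \eqref{pure} that
$$
C(X_i,X_j,X_k)=-(n-2)W(X_i,X_j,X_k,\grad\omega)=0.
$$

In case $(ii)$, write $u_i=X_i(u)$. Since $\Ric$ is diagonal in the given
basis, the equation for $u$ yields
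\be\label{hessu}
\hess u(X_i,X_k)=\mu u_iu_k\;\;\mbox{and}\;\;\hess u(X_j,X_k)=\mu u_ju_k.
\ee
Now take the covariant derivative of that equation and skew-symmetrize. The
terms involving $d\lambda$ and $d\tau$ drop out because the three vectors are
orthogonal, and we obtain
$$
C(X_i,X_j,X_k)=-\<R(X_i,X_j)\grad u,X_k\>
+\mu\big(u_j\hess u(X_i,X_k)-u_i\hess u(X_j,X_k)\big).
$$
The first term vanishes by \eqref{pure} and the second by \eqref{hessu}.\qed

\section{Proof of Theorem \ref{analytic}}

We call a subset of a manifold \emph{thin} if it is contained in a countable
union of submanifolds of codimension two.

The zeros of a nontrivial analytic function on a connected manifold lie in a
countable union of analytic hypersurfaces. In fact, at a zero of order $m$,
some partial derivative of order $m-1$ vanishes and has nonzero differential.

The next lemma adapts the argument of Rellich \cite{rel} for one-parameter
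families of symmetric matrices. For the theory with several parameters we refer
to \cite{kp}.

\begin{lemma}\label{rellich}
Let $A_1,\dots,A_p$ be commuting self-adjoint analytic endomorphisms of an
analytic Riemannian vector bundle $V$ over a manifold $U$. Then each point
outside a thin set has a neighborhood over which $V$ is an orthogonal sum of
analytic subbundles, on each of which every $A_j$ is a multiple of the identity.
\end{lemma}

\proof We use induction on the rank of $V$, and we may assume that $U$ is
connected. If every $A_j$ is everywhere a multiple of the identity, as happens
in rank one, there is nothing to prove. Otherwise, the traceless part $B$ of
some $A_j$ is not identically zero.

Call $x\in U$ \emph{good} if near $x$ there is a traceless self-adjoint analytic
endomorphism $B'$ that commutes with all the $A_j$ and satisfies $B'(x)\neq 0$.
Then $B'(x)$ has at least two distinct eigenvalues. Integrating the resolvent of
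$B'$ over a small circle around one of them gives an analytic orthogonal
projection, defined near $x$, that commutes with all the $A_j$. It splits $V$
near $x$ into two invariant analytic subbundles of smaller rank, and the
induction hypothesis applies to both. Since countably many such neighborhoods
cover the good points, it remains to show that the other points form a thin set.

These points are zeros of $B$. Hence they lie in countably many hypersurfaces,
each of the form $\Sigma=\{t=0\}$ in an analytic coordinate cube over which $V$
is trivial, where $t$ is one of the coordinates. On such a cube write $B=t^mB'$,
with $m\geq 0$ and $B'$ analytic and not identically zero along $\Sigma$. By
continuity, $B'$ is traceless, self-adjoint and commutes with all the $A_j$.
Thus the points of $\Sigma$ that are not good are zeros of $B'|_\Sigma$, and
these lie in countably many hypersurfaces of $\Sigma$.\qed

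\noindent\emph{Proof of Theorem \ref{analytic}:} Cover $M^n$ by countably many
open sets that carry analytic orthonormal normal frames. The corresponding shape
operators commute by the Ricci equation. By Lemma \ref{rellich}, each point
outside a thin set has a connected neighborhood on which \eqref{split} holds for
an analytic splitting and analytic normal fields $\zeta_a$. Add together the
subbundles whose normal fields agree identically. By analyticity, the remaining
fields are pairwise distinct on a dense subset of the neighborhood. Hence $f$ is
almost proper on an open set with thin complement, and Theorem \ref{main}
applies on that set.\qed

\begin{example}\label{umbilic}{\em
By the Cauchy--Kovalevskaya theorem, the problem
$$
\varphi_{xx}\varphi_{yy}-\varphi_{xy}^2=(1+\varphi_x^2+\varphi_y^2)^2,\quad
\varphi(x,0)=\tfrac12x^2+x^3,\quad\varphi_y(x,0)=0
$$
has an analytic solution near the origin. Its graph $S\subset\R^3$ has Gauss
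curvature one. Differentiating the equation at the origin gives
$$
\varphi=\tfrac12(x^2+y^2)+x^3-3xy^2+O(4),
$$
and so the shape operator of $S$ is
$$
A=I+6\begin{pmatrix}x&-y\\-y&-x\end{pmatrix}+O(2).
$$
Thus the origin is an isolated umbilic. The principal directions tend to the
coordinate axes as the origin is approached along $y=0$, and to the diagonals
as it is approached along $x=0$.

Given $n\geq 3$, let $h\colon V\subset\Hy^{n-2}_{-1}\to\R^{2n-5}$ be the analytic
immersion \eqref{rot} with $r=n-3$, $\kappa=1$ and $a_j=e^t$, for $t$
sufficiently negative. If $n=3$, this is a straight line. The product immersion
of $M^n=S\times V$ into $\R^{2n-2}$ is analytic and has flat normal bundle. The
manifold $M^n$ is conformally flat, being locally isometric to
$\Sf^2_1\times\Hy^{n-2}_{-1}$. In particular $\Theta=0$.

At $(p,q)\in M^n$ with $p\neq 0$ near the origin, the two principal normals
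coming from $S$ are distinct, nonzero and orthogonal to those of $h$. Hence they
have multiplicity one, and any principal basis at $(p,q)$ contains the principal
directions of $S$. A continuous principal frame around $(0,q)$ would therefore
contain, at that point, two vectors making an angle of $\pi/4$ or $3\pi/4$. Thus
there are no principal coordinates around any point of the codimension two
submanifold $\{0\}\times V$.
}\end{example}

\end{document}
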